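\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fI}{\mathfrak i}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\hg}{\hat{\mathfrak g}}
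\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\title{\bf Abelian Ideals and Degenerations of Lagrangian Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a complex simple group of adjoint type with Lie algebra $\fg$. Evens and Li showed that the closed orbits of $G\ltimes\fg^*$ in the variety of Lagrangian subalgebras of $\fg\ltimes\fg^*$ are indexed by the abelian ideals of a Borel subalgebra. We refine this bijection. For every closed $(G\times G)$-stable set of Lagrangian subalgebras of $\fg\oplus\fg$, we determine which closed orbits lie in its limit under the contraction of $\fg\oplus\fg$ to $\fg\ltimes\fg^*$. In particular, we classify the closed orbits in the limit of the wonderful compactification of $G$.
\end{abstract}

\tableofcontents

\section{Introduction}

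By a theorem of Peterson, a Borel subalgebra $\fb$ of a complex semisimple Lie algebra $\fg$ of rank $r$ has exactly $2^r$ abelian ideals \cite{Kos2,CP}. Evens and Li \cite{EL} found these ideals in Poisson geometry. Let $G$ be the adjoint group of $\fg$, let $D=G\ltimes\fg^*$, and let $\cL$ be the variety of Lagrangian subalgebras of $\fd=\fg\ltimes\fg^*$. Their main theorem says that the closed $D$-orbits in $\cL$ are the orbits $\cO_\fa$ of the subalgebras $\fa\ltimes\fa^\perp$, one for each abelian ideal $\fa$ of $\fb$.

The Lie algebra $\fd$ is a contraction of $\fg\oplus\fg$, whose variety $\cL(\fg\oplus\fg)$ of Lagrangian subalgebras is much better understood. Write $\fb=\fh\oplus\fn$. We recall from Evens and Lu \cite{EvLu} the following picture.
\begin{itemize}
\item The closed $(G\times G)$-orbits in $\cL(\fg\oplus\fg)$ are the orbits $Z_V$ of the subalgebras $V+(\fn\oplus\fn^-)$, where $V$ runs over the Lagrangian subspaces of $\fh\oplus\fh$.
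\item The closure of the orbit of the diagonal $\fg_\Delta$ is the {\it wonderful compactification} $\overline G$ of De Concini and Procesi \cite{DCP}. Its only closed orbit is $Z_{\fh_\Delta}$.
\end{itemize}
Under the contraction, each closed $(G\times G)$-stable subset $Y$ of $\cL(\fg\oplus\fg)$ has a limit $Y_0$, which is a closed $D$-stable subset of $\cL$. The study of this degeneration was proposed in \cite{EL}; see also \cite{EL2}. The purpose of this paper is to classify the closed orbits in every $Y_0$.

An {\it abelian nilradical} is an abelian ideal $\fu$ which is the nilradical of a parabolic subalgebra containing $\fb$; we allow $\fu=0$. Let $w_\fu$ be the longest element in the Weyl group of the corresponding Levi subalgebra, so that $w_0$ is the longest element of the whole Weyl group. Put
\[
V_\fu:=\{(h,w_0w_\fu h):h\in\fh\},\qquad \iota(\fu):=\dim\fh^{w_0w_\fu}=\dim(V_\fu\cap\fh_\Delta).
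\]
For abelian ideals $\fa,\fa'$, let $d(\fa,\fa')$ be the number of roots which occur in exactly one of them. Our main result is the following

\begin{theorem}\label{main}
Let $\fg$ be simple and let $Y$ be a closed $(G\times G)$-stable subset of $\cL(\fg\oplus\fg)$. Then $\fa\mapsto\cO_\fa$ is a bijection onto the set of closed $D$-orbits in $Y_0$ from the set of abelian ideals $\fa$ with the following property: for some $V$ with $Z_V\subseteq Y$,
\begin{enumerate}
\item $\dim(V\cap\fh_\Delta)\equiv\dim\fa\pmod 2$, and
\item $\dim(V\cap V_\fu)\le d(\fa,\fu)$ for every abelian nilradical $\fu$.
\end{enumerate}
\end{theorem}

The Lagrangian subspaces of $\fh\oplus\fh$ form two connected families. The extreme cases of Theorem \ref{main} are as follows.

\begin{theorem}\label{cor}
Let $\fg$ be simple.
\begin{enumerate}
\item If $V$ and $V'$ are general members of the two families, then all $2^r$ closed $D$-orbits of $\cL$ lie in the limit of $Z_V\cup Z_{V'}$.
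\item The closed $D$-orbits in $\overline G_0$ are the $\cO_\fa$ such that $\dim\fa\equiv r\pmod 2$ and $d(\fa,\fu)\ge\iota(\fu)$ for every abelian nilradical $\fu$.
\end{enumerate}
For semisimple $\fg$, the condition in the second statement is imposed on each simple factor.
\end{theorem}

For $\fu=0$ the inequality reads $\dim\fa\ge r$, and in types $G_2$, $F_4$ and $E_8$ there is no other inequality. The remaining values of $\iota$ are listed in Section \ref{closed}. They are the indices of the corresponding parabolic subalgebras (see \cite{Jos}), though we do not use this.

Our proof uses the classification of \cite{EL}. We first show that the closed orbits in any closed $D$-stable conic subset of $\cL$, for instance any irreducible component, are detected by a transversality condition. The main work is to decide this condition. We do so by a rigidity argument in the loop algebra, which is uniform in the type of $\fg$. Several ingredients are borrowed. The first step is the argument by which Duflo and Vergne \cite{DV} proved that generic coadjoint stabilizers are abelian. We use Kostant's description of the spin module \cite{Kos1}, and Laumon's theorem that a general bundle has no nonzero nilpotent Higgs field \cite{Lau,Gin,Var}, of which we prove the case we need. The link between abelian ideals and loop algebras goes back to Peterson and Kostant \cite{Kos2}; for its relation to spin modules see \cite{CKMP}.

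The closest earlier result that we know is due to Saito \cite{Sai}: the abelian ideals of dimension $r$ are limits of Cartan subalgebras. It implies that their orbits lie in the {\it wonderful compactification} $\overline{\fg}^*$ of $\fg^*$ defined in \cite{EL2}, which is contained in $\overline G_0$. For $\overline\fg^*$ our results are less complete. We obtain an exact criterion in terms of a Kirillov form, and we show that the numerical condition of Theorem \ref{cor}(2) is necessary. We do not prove that it is sufficient for $\overline\fg^*$.

In Section 2 we fix notation and state the results that we quote. Section 3 constructs the degeneration and proves the transversality criterion. Section 4 contains the rigidity argument, and Theorems \ref{main} and \ref{cor} are proved in Section 5.

\section{Notation and Preliminaries}

In this section and the next, $\fg$ is semisimple. We identify $\fg^*$ with $\fg$ by the Killing form $(~,~)$. Then $\fd=\fg\times\fg$ has bracket and invariant form
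\[
[(x,x'),(y,y')]=([x,y],[x,y']+[x',y]),\qquad (x,y')+(x',y).
\]
On $\fg\oplus\fg$ and $\fh\oplus\fh$ we use the form $(x_0,y_0)-(x_1,y_1)$.

Let $\cB$ be the variety of Borel subalgebras. For $b=(\fb_0,\fb_1)\in\cB^2$, let $\fn_0,\fn_1$ be the nilradicals. We identify $\fb_0/\fn_0$ with $\fh$ by conjugating $\fb_0$ to $\fb$, and $\fb_1/\fn_1$ with $\fh$ by conjugating $\fb_1$ to the opposite Borel subalgebra $\fb^-$. Let $\fl_V(b)$ be the preimage of $V$ in $\fb_0\oplus\fb_1$. Thus $Z_V=\{\fl_V(b):b\in\cB^2\}$.

For an abelian ideal $\fa$, let $\fa^-$ be the sum of the opposite root spaces. We associate to $\fa$ the Lagrangian subspaces
\[
\fc_\fa:=(\fa^-)^\perp\times\fa^-\subseteq\fd,\qquad
\tilde\fc_\fa:=\{(y,y+a):y\in(\fa^-)^\perp,\ a\in\fa^-\}\subseteq\fg\oplus\fg .
\]
In general they are not subalgebras. The intersection $\tilde\fc_\fa\cap\tilde\fc_{\fa'}$ has codimension $d(\fa,\fa')$ in $\tilde\fc_\fa$.

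We use the following known results.
\begin{enumerate}
\item[(R1)] The map $\fa\mapsto\cO_\fa=\Ad_D(\fa\times\fa^\perp)$ is a bijection from the abelian ideals of $\fb$ to the closed $D$-orbits in $\cL$ \cite{EL}.
\item[(R2)] For each abelian ideal $\fa$ there is a rational $v\in\fh$, on which no root takes the value $1$, such that $\fa$ is the sum of the root spaces $\fg_\gamma$ with $\gamma(v)>1$ \cite{Kos2,CP}.
\item[(R3)] Let $\fl,\fc,\fc'$ be Lagrangian subspaces of an even dimensional quadratic space, and let $\fc\cap\fc'$ have codimension $k$ in $\fc$. Then $\dim(\fl\cap\fc)-\dim(\fl\cap\fc')$ has the parity of $k$ and absolute value at most $k$.
\item[(R4)] Let $\mathsf S$ be the spin module of the Clifford algebra of $\fg\oplus\fg$. A Lagrangian subspace $\fl$ is the annihilator of a spinor $\psi_\fl$, unique up to a scalar, and $\fl\mapsto[\psi_\fl]$ is an equivariant closed embedding into $\mathbb P(\mathsf S)$. There is a bilinear form on $\mathsf S$ which is nonzero on $(\psi_\fl,\psi_\fc)$ exactly when $\fl\cap\fc=0$ \cite{Mei}. As a $(\fg\oplus\fg)$-module, $\mathsf S$ is a multiple of one irreducible module \cite{Kos1}.
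\end{enumerate}

\section{The Degeneration}

For $\epsilon\neq0$ define
\[
\varphi_\epsilon:\fg\oplus\fg\to\fd,\qquad (x_0,x_1)\mapsto\Bigl(\frac{x_0+x_1}2,\ \frac{x_0-x_1}\epsilon\Bigr).
\]
This map preserves the forms up to a scalar and sends $\tilde\fc_\fa$ to $\fc_\fa$. It carries the bracket of $\fg\oplus\fg$ to
\[
[(x,x'),(y,y')]_\epsilon=\bigl([x,y]+\tfrac{\epsilon^2}4[x',y'],\ [x,y']+[x',y]\bigr),
\]
which is the bracket of $\fd$ at $\epsilon=0$.

Let $Y\subseteq\cL(\fg\oplus\fg)$ be closed and $(G\times G)$-stable. Its {\it limit} $Y_0$ is the fiber over $0$ of the closure of $\bigcup_{\epsilon\ne0}\varphi_\epsilon(Y)\times\{\epsilon\}$ in the product of the Grassmannian with $\C$. It lies in $\cL$. It is $D$-stable, because the inner automorphisms $\exp[\xi,\cdot\,]_\epsilon$ preserve $\varphi_\epsilon(Y)$ and depend continuously on $\epsilon$.

Call a subset of $\cL$ {\it conic} if it is stable under the automorphisms $\delta_\tau(x,x')=(x,\tau x')$, $\tau\in\C^\times$. Every irreducible component of $\cL$ is conic. So is $Y_0$, since $\delta_\tau\varphi_\epsilon=\varphi_{\epsilon/\tau}$.

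\begin{prop}\label{crit}
Let $\fa$ be an abelian ideal.
\begin{enumerate}
\item A closed, $D$-stable, conic subset $X\subseteq\cL$ contains $\cO_\fa$ if and only if some $\fl\in X$ satisfies $\fl\cap\fc_\fa=0$.
\item The limit $Y_0$ contains $\cO_\fa$ if and only if some $\fl\in Y$ satisfies $\fl\cap\tilde\fc_\fa=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $v$ as in (R2), and an integer $k>0$ such that $kv$ is a cocharacter. Put $\lambda(\tau)=\delta_{\tau^{2k}}\Ad_{\tau^{kv}}$. Its weights on the two copies of $\fg_\gamma$ in $\fd$ are $k\gamma(v)$ and $k\gamma(v)+2k$, where we allow $\gamma=0$. The weight spaces of weight greater than $k$ span $\fa\times\fa^\perp$, and those of weight less than $k$ span $\fc_\fa$. Hence $\lambda(\tau)\fl\to\fa\times\fa^\perp$ as $\tau\to\infty$, whenever $\fl$ is a complement of $\fc_\fa$. Since $\fa\times\fa^\perp$ is itself such a complement, the first statement follows.

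For the second, note that $\lambda(\tau)\varphi_1(Y)=\varphi_{\tau^{-2k}}(Y)$. This gives the ``if'' part. The ``only if'' part holds because being a complement of $\fc_\fa$ is an open condition.
\end{proof}

\begin{lemma}\label{spin}
Let $\fc$ be a Lagrangian subspace of $\fg\oplus\fg$, and let $Y$ be a closed $(G\times G)$-stable set of Lagrangian subspaces. If $Y$ contains a complement of $\fc$, then so does some $Z_V\subseteq Y$. In particular, $\fc\cap(\fn_0\oplus\fn_1)=0$ for general $b\in\cB^2$.
\end{lemma}

\begin{proof}
The span of the spinors $\psi_\fl$, $\fl\in Y$, is a submodule of $\mathsf S$. By (R4) it is generated by its weight space of highest weight with respect to $\fb\oplus\fb^-$. That space is spanned by the highest weight components of the $\psi_\fl$. If such a component is nonzero, it is the spinor of a limit $\fl'\in Y$ of $\fl$ under a regular cocharacter. For weight reasons it is killed by Clifford multiplication by $\fn\oplus\fn^-$. So $\fl'\supseteq\fn\oplus\fn^-$, and $\fl'$ lies in some $Z_V$.

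Thus $Y$ and the union of the $Z_V\subseteq Y$ have the same span in $\mathsf S$. The first statement follows by pairing with $\psi_\fc$. For the second, let $Y$ be the set of all Lagrangian subspaces.
\end{proof}

We are therefore led to compute the numbers
\[
c_V(\fa):=\min_{b\in\cB^2}\dim\bigl(\fl_V(b)\cap\tilde\fc_\fa\bigr).
\]

\begin{lemma}\label{nilrad}
For an abelian nilradical $\fu$, we have $c_V(\fu)=\dim(V\cap V_\fu)$.
\end{lemma}

\begin{proof}
Here $\tilde\fc_\fu$ is the Lie algebra of a connected subgroup of $G\times G$. It meets $\fb\oplus w_\fu\fb$ in $\fh_\Delta$. Counting dimensions, we see that the orbit of $b=(\fb,w_\fu\fb)$ under this subgroup is open in $\cB^2$. So the minimum is attained at $b$. Since $w_0w_\fu$ carries $w_\fu\fb$ to $\fb^-$, our identifications at $b$ send $\fh_\Delta$ to $V_\fu$.
\end{proof}

\section{Generic Intersections}

In this section $\fg$ is simple, and we prove

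\begin{prop}\label{rigid}
Suppose that $c_V(\fa)\ge2$. Then there is an abelian nilradical $\fu$ such that $\fl_V(b)\cap\tilde\fc_\fa\subseteq\tilde\fc_\fu$ for general $b\in\cB^2$.
\end{prop}

We first pass to the loop algebra. Let $z$ be a variable, $t=z^{-1}$ and $\hg=\fg((t))$. Define
\[
\langle\xi,\eta\rangle:=\operatorname{Res}_{z=\infty}\frac{(\xi,\eta)\,dz}{z(z-1)},\qquad
\Omega(\xi,\eta,\zeta):=\langle\xi,[\eta,\zeta]\rangle .
\]
From now on, orthogonality in $\hg$ refers to the nondegenerate invariant form $\langle~,~\rangle$. The differential $dz/z(z-1)$ is regular and nonzero at $t=0$. For $\xi,\eta\in\fg[z]$ we have $\langle\xi,\eta\rangle=(\xi(0),\eta(0))-(\xi(1),\eta(1))$. Put
\[
L=L_\fa:=z\fa^-\oplus(\fa^-)^\perp\oplus t\fg[[t]],\qquad \fI:=\fb^-\oplus t\fg[[t]].
\]
Then $L=L^\perp$ and $\fI^\perp=z\fn^-\oplus\fg[[t]]$. Because $\fa$ is an {\it abelian} ideal, we have $[\fg,\fa^-]\subseteq(\fa^-)^\perp$. Hence
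\begin{equation}\label{iwahori}
[\fI,L]\subseteq L,\qquad\text{or equivalently}\qquad [L,L]\subseteq\fI^\perp .
\end{equation}

Let $M_-\subseteq M\subseteq M_+$ be the preimages of $\fn_0\oplus\fn_1\subseteq\fl_V(b)\subseteq\fb_0\oplus\fb_1$ under the map $\fg[z]\to\fg\oplus\fg$, $\xi\mapsto(\xi(0),\xi(1))$. They are subalgebras, with $M^\perp=M$ and $M_+^\perp=M_-$. The same map identifies
\[
K=K(b):=L\cap M
\]
with $\fl_V(b)\cap\tilde\fc_\fa$.

We take $b$ in a dense open subset of $\cB^2$ on which the $K(b)$ form a vector bundle of rank $c_V(\fa)\ge2$, and we shrink this subset when needed. By Lemma \ref{spin} we may assume that $L\cap M_-=0$. In particular, $K$ contains no nonzero nilpotent element of $\hg$.

We have $L+M=K^\perp$. Choose a linear map $\pi:K^\perp\to M$ with $\eta+\pi\eta\in L$ for all $\eta$; its values are unique modulo $K$. For $s,s'\in K$ we write $S=\ad s$ and $S'=\ad s'$.

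\begin{lemma}\label{identities}
The space $K$ is an abelian subalgebra. For all $s,s'\in K$ and $\xi\in\hg$, we have
\begin{gather}
S\pi S'\xi=S'\pi S\xi,\label{two}\\
6\,\Omega(\xi,\pi S\xi,\pi S'\xi)+3\,\Omega(\xi,\pi S\xi,S'\xi)+3\,\Omega(\xi,S\xi,\pi S'\xi)+2\,\Omega(\xi,S\xi,S'\xi)=0.\label{three}
\end{gather}
\end{lemma}

\begin{proof}
Put $A=-\ad\xi$ and let $\epsilon$ be a formal parameter. Since $\hg=t\fg[[t]]\oplus\fg[z]$, we can write $e^{\epsilon A}=g_-g_+$. Here $g_-$ and $g_+$ are exponentials of series in $\epsilon$ without constant term, with coefficients in $\ad t\fg[[t]]$ and $\ad\fg[z]$ respectively. The factor $g_-$ preserves $L[[\epsilon]]$ by \eqref{iwahori}. The factor $g_+$ moves $b$ along a formal curve $b_\epsilon$.

As $K(b)$ is a vector bundle, $s$ extends to $s_\epsilon\in K(b_\epsilon)$. Then $l=g_-s_\epsilon\in L[[\epsilon]]$ and $m=g_+^{-1}s_\epsilon\in M[[\epsilon]]$ satisfy $l=e^{\epsilon A}m$. Their coefficients of $\epsilon$ satisfy $l_1=m_1+S\xi$. So $S\xi\in K^\perp$ for all $\xi$, which says that $[s,K]=0$. Changing the extension, we may assume that $m_1=\pi S\xi$.

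Define $l',m'$ in the same way from $s'$. Since $K(b_\epsilon)$ is abelian, $[m,m']=0$. The coefficient of $\epsilon$ in this equation is \eqref{two}.

The vectors $l$ and $m'$ lie in the left and right kernels of the pairing $\langle\,\cdot\,,e^{\epsilon A}\,\cdot\,\rangle$ between $L[[\epsilon]]$ and $M[[\epsilon]]$. Therefore $\langle s+\epsilon l_1,\,e^{\epsilon A}(s'+\epsilon m_1')\rangle$ is divisible by $\epsilon^4$. Its coefficient of $\epsilon^3$ is
\[
\langle m_1,Am_1'\rangle+\tfrac12\langle m_1,AS'\xi\rangle+\tfrac12\langle S\xi,Am_1'\rangle+\tfrac13\langle S\xi,AS'\xi\rangle .
\]
Since $\langle\eta,A\zeta\rangle=\Omega(\xi,\eta,\zeta)$, this gives \eqref{three}.
\end{proof}

The next lemma is Laumon's theorem for $\mathbb P^1$ with three marked points.

\begin{lemma}\label{laumon}
For general $b$, the space $M_-\cap\fI^\perp$ contains no nonzero nilpotent element.
\end{lemma}

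\begin{proof}
It suffices to work at the generic point $b$, over the algebraic closure $\Bbbk$ of $\C(\cB^2)$. An element of $M_-\cap\fI^\perp$ has the form $\zeta(z)=y+za$, with $\zeta(0)\in\fn_0$, $\zeta(1)\in\fn_1$ and $a\in\fn^-$. If it is nilpotent, it lies in the nilradical of a Borel subalgebra defined over $\Bbbk(z)$. This Borel subalgebra defines a morphism $\beta:\mathbb P^1_\Bbbk\to\cB$.

View nilradicals as cotangent spaces of $\cB$, and let $\partial$ be a $\C$-derivation of $\Bbbk$. Then $(\zeta(z),\partial\beta(z))$ is a polynomial in $z$ of degree at most one, whose coefficient of $z$ is $(a,\partial\beta(\infty))$. By the Bruhat decomposition, any pair $\fb',\fb''\in\cB(\Bbbk)$ is the translate of a constant pair by some $g\in G(\Bbbk)$. Thus $\partial\fb'$ and $\partial\fb''$ are both images of $(\partial g)g^{-1}$, and $(x,\partial\fb')=(x,\partial\fb'')$ when $x$ lies in both nilradicals.

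We apply this at $\infty$, $0$ and $1$. The coefficient of $z$ is $(a,\partial\fb^-)=0$, and so $(\zeta(0),\partial\fb_0)=(\zeta(1),\partial\fb_1)$. As $\partial$ varies, $(\partial\fb_0,\partial\fb_1)$ fills the tangent space of $\cB^2$. Hence $\zeta(0)=\zeta(1)=0$.
\end{proof}

The abelian algebra $K$ acts on $\fg\otimes\overline{\C(z)}$. Its generalized weights are $\C$-linear maps $K\to\overline{\C(z)}$. They are the restrictions of the roots, together with $0$, for a Cartan subalgebra containing the semisimple parts of $K$.

\begin{lemma}\label{phi}
There is a nonzero algebraic function $\phi(z)$ such that all weights take values in $\C\phi$.
\end{lemma}

\begin{proof}
Choose $z_0\ne0,1$ near which the weights are holomorphic, and at which they remain distinct. Let $\alpha$ be a nonzero weight, and let $x\in\fg$ be a common eigenvector of $K(z_0)$ with the corresponding weight. Take $s,s'\in K$ with $\alpha(s)(z_0)=0$ and $\alpha(s')(z_0)\ne0$, and put
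\[
\xi=\frac{z(z-1)}{z-z_0}\,x .
\]
Since $[s(z_0),x]=0$, we have $S\xi\in z(z-1)\fg\subseteq M$. So $\pi S\xi\equiv-S\xi$ modulo $K$, and \eqref{two} shows that $S$ kills $S'\xi+\pi S'\xi$. This rational function has a simple pole at $z_0$, with residue a nonzero multiple of $x$. Its component in the generalized $\alpha$-weight space is therefore nonzero, so $\alpha(s)=0$ identically. Thus each weight has rank at most one as a $\C$-linear map.

A quadratic form which vanishes on an irreducible root system is zero. Indeed, the sum of the simple roots along any path in the Dynkin diagram is a root, and induction on the length of the path shows that all matrix entries of the form vanish. Applying this to $2\times2$ minors, we see that every $\C$-linear combination of weights has rank at most one. So the nonzero weights have a common image or a common kernel. A common kernel would be nonzero, since $\dim K\ge2$, and would consist of nilpotent elements. Hence they have a common image.
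\end{proof}

Since $K$ has no nonzero nilpotent element, the weights have no common zero in $K\setminus\{0\}$. In particular, they are not all proportional.

\begin{lemma}\label{const}
The function $\phi$ is constant.
\end{lemma}

\begin{proof}
We first show that $\phi$, up to a scalar, does not depend on $b$. Take $z_1,z_2$ in a small disc on which the weights are holomorphic and distinct. Then $F=\phi(z_1)/\phi(z_2)$ is a holomorphic function near $b$. For $\xi\in\hg$, let $\dot F(\xi)$ be its derivative along the curve $b_\epsilon$ from the proof of Lemma \ref{identities}. The functional $\dot F$ vanishes on $t\fg[[t]]+M_+$.

Let $\alpha$ be a weight. For $m\in M$, let $\tau_i(m)$ be the normalized trace of the diagonal block of $\ad m(z_i)$ on the generalized $\alpha$-weight space. Differentiating $\alpha(s)(z_1)=F\,\alpha(s)(z_2)$ gives
\[
\dot F(\xi)\,\alpha(s)(z_2)=(\tau_1-F\tau_2)(\pi S\xi).
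\]
The right side depends only on the vector $S\xi$, and vanishes if $S\xi\in L$. Hence $\dot F$ vanishes on $\fI$, and on $\ker S$ for $s\neq0$. Moreover, $SS'\eta=S'S\eta$ gives $\dot F(S'\eta)\alpha(s)=\dot F(S\eta)\alpha(s')$ for every weight $\alpha$. Since the weights are not all proportional, $\dot F$ vanishes on the image of $S$.

So $\dot F=\langle\zeta,\cdot\,\rangle$ for some $\zeta\in M_-\cap\fI^\perp$ which lies in both the image and the kernel of $S$. By Jacobson's lemma $\zeta$ is nilpotent, and by Lemma \ref{laumon} it is zero. Thus $\phi$ is locally independent of $b$. It is so on the whole open set, because a power of $\phi$ is proportional to the polynomial $\tr S^k$ whenever the latter is nonzero.

The semisimple part of $s\in K$ is conjugate to $\phi h$ for some $h\in\fh$. Choose values $\phi(0),\phi(1)$ of $\phi$, which is integral over $\C[z]$. Evaluating invariant polynomials, we see that the image $(h_0,h_1)$ of $s$ in $\fh\oplus\fh$ lies in
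\[
U_w:=\{(\phi(0)h,\ \phi(1)wh):h\in\fh\}
\]
for some Weyl group element $w$. The total space of the bundle $K$ is irreducible, so one $w$ works for all $b$ and $s$.

Write $x^c$ for complex conjugation with respect to the split real form. The subspace $L$ is real, and real points are Zariski dense in $\cB^2$. For general real $b$ and $0\ne s\in K$, we have $s^c\in L\cap M_+$. So $(s,s^c)$ lies in $\C[z]\cap\C[[t]]=\C$, and equals both $\|h_0\|^2$ and $\|h_1\|^2$. It is nonzero since $L\cap M_-=0$. Therefore $|\phi(0)|=|\phi(1)|$, so that $U_w$ is orthogonal to $U_w^c$.

It follows that $(V\cap U_w)+(V\cap U_w)^c$ is isotropic. Let $V'$ be a Lagrangian subspace containing it. For general real $b$, the space $K'$ attached to $V'$ contains $K+K^c$. Lemma \ref{phi} applies to $K'$, with the same $\phi$. Hence the nonzero constant $(s,s^c)$ is a scalar multiple of $\phi^2$.
\end{proof}

We may now regard the weights as elements of $K^*$. The projections onto the generalized weight spaces $\hg_\alpha$ are polynomials in $\ad K$ with complex coefficients, so they preserve $M$. Put $\fv=\bigoplus_{\alpha\ne0}\hg_\alpha$. For a line $\ell\subseteq K^*$ spanned by a weight, put
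\[
\fv_\ell:=\bigoplus_{0\ne\alpha\in\ell}\hg_\alpha,\qquad \fv^\ell:=\bigoplus_{\ell'\ne\ell}\fv_{\ell'} .
\]
There are at least two such lines.

By a {\it lattice} in a finite dimensional $\C((t))$-space we mean a complex subspace lying between two $\C[[t]]$-submodules, each generated by a basis. Lattices are equal to their double orthogonals.

\begin{lemma}\label{bounded}
Let $\Gamma$ be a lattice in $\fv^\ell$. Its stabilizer in $\hg_0\oplus\fv_\ell$ preserves a $\C[[t]]$-stable lattice in $\hg$, and is isotropic.
\end{lemma}

\begin{proof}
The space $\fv^\ell+[\fv^\ell,\fv^\ell]$ is a nonzero ideal, so it equals $\hg$. Thus the $\C[[t]]$-span of $\Gamma+[\Gamma,\Gamma]$ is a lattice in $\hg$, and the stabilizer preserves it. Hence the Killing form takes values in $\C[[t]]$ on the stabilizer.
\end{proof}

Note that $\fv\subseteq K^\perp$. Define
\[
\Lambda:=\{\eta\in\fv:\pi\eta\in\hg_0\}.
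\]
Then $\Lambda$ is isotropic, and $\fv=\Lambda+(M\cap\fv)$. So $\Lambda$ is its own orthogonal in $\fv$. It contains $L\cap\fv$, so it is a lattice.

\begin{lemma}\label{order}
The lattice $\Lambda$ is stable under $K$, hence is the sum of its weight components $\Lambda_\alpha$. Let $\fo_0$ be its stabilizer in $\hg_0$. Then $\fo:=\fo_0\oplus\Lambda$ is a subalgebra with $\fo^\perp=\fo$, and $\fo_0=\sum_\alpha[\Lambda_\alpha,\Lambda_{-\alpha}]$.
\end{lemma}

\begin{proof}
Choose $s$ such that $S$ is invertible on $\fv$, and put $\fq=S^{-1}\Lambda\subseteq\fv$. By \eqref{two}, $S'\fq\subseteq\Lambda$ for every $s'\in K$. So $R=S'S^{-1}$ preserves $\Lambda$ and $\fq$. On $\fv_\ell$ it has the single eigenvalue $\alpha(s')/\alpha(s)$, where $0\ne\alpha\in\ell$. Choose $s'$ so that these eigenvalues are distinct. Then $\Lambda=\bigoplus\Lambda_\ell$ and $\fq=\bigoplus\fq_\ell$, where the subscript denotes intersection with $\fv_\ell$.

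Let $\ell_1,\ell_2,\ell_3$ be distinct and let $\xi_i\in\fq_{\ell_i}$. Take the part of \eqref{three} for $\xi=\xi_1+\xi_2+\xi_3$ which is linear in each $\xi_i$. The terms involving $\pi$ vanish for weight reasons. Write $S_i,S'_i,R_i$ for the operators acting on the $i$-th factor of $\fq_{\ell_1}\otimes\fq_{\ell_2}\otimes\fq_{\ell_3}$. The remaining term says that $\Omega$ vanishes on the image of
\[
\det\begin{pmatrix}1&1&1\\ S_1&S_2&S_3\\ S_1'&S_2'&S_3'\end{pmatrix}.
\]
The form $\Omega$ is killed by $S_1+S_2+S_3$ and by $S_1'+S_2'+S_3'$. So we may replace this determinant by $3(S_2S_3'-S_3S_2')=3(R_3-R_2)S_2S_3$. The operator $R_3-R_2$ is a nonzero scalar plus a nilpotent operator. Therefore
\[
\Omega(\fq_{\ell_1},\Lambda_{\ell_2},\Lambda_{\ell_3})=0 .
\]
For weight reasons this also holds when exactly two of the lines coincide. Taking orthogonals in $\fv$, we obtain for $\ell\ne\ell'$
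\begin{equation}\label{brackets}
[\fq_\ell,\Lambda_{\ell'}]\subseteq\Lambda,\qquad
[\Lambda_\ell,\Lambda_{\ell'}]\subseteq\fq^\perp,\qquad
[\fq_\ell,\fq_{\ell'}]\subseteq\fq .
\end{equation}
The third inclusion follows from the first because $S$ is a derivation.

By \eqref{brackets} and Lemma \ref{bounded}, each $\fq_\ell$ is isotropic. So $\fq\subseteq\fq^\perp=S\Lambda=S^2\fq$, that is, $S^{-2}$ preserves $\fq$. On $\fv$ the operator $S^2$ is a polynomial in $S^{-2}$ with complex coefficients. Hence $S^2\fq=\fq$, and $\fq^\perp=\fq$. Now \eqref{brackets} shows that $\fq_\ell+\Lambda_\ell$ stabilizes the lattice $(\fq+\Lambda)\cap\fv^\ell$. So $\fq+\Lambda$ is isotropic, which forces $\fq=\Lambda$. Thus $\Lambda$ is stable under $K$.

Let $\fs_\ell$ be the stabilizer of $\Lambda\cap\fv^\ell$ in $\hg_0\oplus\fv_\ell$. It is an isotropic subalgebra containing $K$ and $\Lambda_\ell$. So it is graded by weights, and $\fs_\ell\cap\fv_\ell=\Lambda_\ell$. It follows that $\fs_\ell\cap\hg_0$ stabilizes $\Lambda_\ell$ as well, that is,
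\begin{equation}\label{stab}
\fs_\ell=\fo_0\oplus\Lambda_\ell .
\end{equation}
By \eqref{brackets} and \eqref{stab}, $\fo$ is an isotropic subalgebra. Finally, $\Gamma_0=\sum_\alpha[\Lambda_\alpha,\Lambda_{-\alpha}]\subseteq\fo_0$ is a lattice in $\hg_0$, and its orthogonal in $\hg_0$ is $\fo_0$. Hence $\fo_0\subseteq\fo_0^\perp=\Gamma_0\subseteq\fo_0$.
\end{proof}

\begin{lemma}\label{pi}
We have $\pi\Lambda\subseteq\fo_0$.
\end{lemma}

\begin{proof}
For $\xi\in\Lambda$ the first and last terms of \eqref{three} vanish, by weights and by Lemma \ref{order} respectively. Thus
\[
\Omega(\pi S\xi,\xi,S'\xi)=\Omega(\pi S'\xi,\xi,S\xi).
\]
Let $\beta$ be a nonzero weight spanning a line $\ell$, and let $\alpha\notin\ell$ be a weight. Polarize this identity with $\xi_1\in\Lambda_\beta$, $\xi_2\in\Lambda_\alpha$ and $\xi_3\in\Lambda_{-\alpha}$. We find that the trilinear form $\Omega(\pi\xi_1,\xi_2,\xi_3)$ is killed by
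\[
S_1(S_3'-S_2')-S_1'(S_3-S_2).
\]
The only eigenvalue of this operator is $2\beta(s')\alpha(s)-2\beta(s)\alpha(s')$, which is nonzero for suitable $s,s'$. So the trilinear form vanishes, and $[\pi\Lambda_\beta,\Lambda_\alpha]\subseteq\Lambda_\alpha$. Hence $\pi\Lambda_\beta\subseteq\fs_\ell\cap\hg_0=\fo_0$.
\end{proof}

\begin{lemma}\label{contains}
We have $\fI\subseteq\fo$.
\end{lemma}

\begin{proof}
By Lemma \ref{bounded}, if $m\in\fg[z]\cap\fo_0$, then the characteristic polynomial of $\ad m$ has coefficients in $\C[z]\cap\C[[t]]=\C$. Therefore the finite dimensional Lie algebra $\fr:=M_-\cap\fo_0$ consists of nilpotent elements, and is nilpotent. Also, if $m\in M\cap\fo_0$ has nilpotent part $m_n$, then $\ad m_n$ is a polynomial in $\ad m$ with complex coefficients. Hence $m_n\in\fr$.

We claim that every $m\in K+\pi\Lambda$ acts nilpotently on $\hg_0$. The eigenvalues of $m$ on $\hg_0$ are constant, so we may compute them at $z=0$. They are $0$ and the values, on the class of $m(0)$ in $\fb_0/\fn_0=\fh$, of the roots which vanish on the classes of $K(0)$. As $b$ is general, these roots vanish on the corresponding classes for all nearby points of $\cB^2$. By Lemma \ref{order}, each element of $\pi\Lambda$ has the form $\pi S\xi$. By the proof of Lemma \ref{identities}, its class is the derivative of the class of $s_\epsilon(0)$. This proves the claim.

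So the semisimple part of $m\in K+\pi\Lambda$ is central in $\hg_0$. Consequently,
\begin{equation}\label{derived}
[K+\pi\Lambda,\ K+\pi\Lambda]\subseteq[\fr,\fr].
\end{equation}
Put $C=(\fo\cap\fI^\perp)+[\fr,\fr]$. Take $s\in K$ with $S\Lambda=\Lambda$, and $\eta,\eta'\in\Lambda$. By Lemma \ref{pi}, the elements $s$, $\eta+\pi\eta$ and $\eta'+\pi\eta'$ lie in $L\cap\fo$. By \eqref{iwahori}, their brackets lie in $\fo\cap\fI^\perp$. Using \eqref{derived}, the bracket $[s,\eta+\pi\eta]$ shows that $\Lambda\subseteq C$. Then the bracket $[\eta+\pi\eta,\eta'+\pi\eta']$ shows that $[\Lambda,\Lambda]\subseteq C$. Thus $C=\fo$ by Lemma \ref{order}.

In particular, $\fr=(\fr\cap\fI^\perp)+[\fr,\fr]$. The first summand is zero by Lemma \ref{laumon}. As $\fr$ is nilpotent, $\fr=0$. Hence $\fo\subseteq\fI^\perp$, and $\fI\subseteq\fo^\perp=\fo$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
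We have $\fI\subseteq\fo\subseteq\fI^\perp$, and the $\fh$-weights of $\fI^\perp/\fI\cong\fn\oplus z\fn^-$ are distinct. So
\[
\fo=z\fu^-\oplus\fp^-\oplus t\fg[[t]]
\]
for subspaces $\fu^-\subseteq\fn^-$ and $\fp^-\supseteq\fb^-$ of $\fg$. Since $\fo$ is a subalgebra, $\fp^-$ is parabolic and $\fu^-$ is abelian. Since $\fo=\fo^\perp$, the nilradical of $\fp^-$ is $\fu^-$. Thus $K\subseteq\fo=L_\fu$ for an abelian nilradical $\fu$.

For each of the finitely many $\fu$, the condition $K(b)\subseteq L_\fu$ is closed in our open subset of $\cB^2$. So one $\fu$ works for all general $b$.
\end{proof}

\section{Closed Orbits}\label{closed}

We can now compute all the numbers $c_V(\fa)$.

\begin{theorem}\label{formula}
Let $\fg$ be simple. Let $\varepsilon\in\{0,1\}$ be the parity of $\dim(V\cap\fh_\Delta)+\dim\fa$. Then
\[
c_V(\fa)=\max\Bigl\{\varepsilon,\ \max_\fu\bigl(\dim(V\cap V_\fu)-d(\fa,\fu)\bigr)\Bigr\},
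\]
where $\fu$ runs over the abelian nilradicals. All the terms on the right have the parity of $\varepsilon$.
\end{theorem}

\begin{proof}
By (R3), the difference $c_V(\fa)-c_V(\fu)$ has the parity of $d(\fa,\fu)$ and absolute value at most $d(\fa,\fu)$. With Lemma \ref{nilrad}, this gives the parity statement and the inequality $\ge$. It also gives equality when $c_V(\fa)\le1$.

Suppose that $c_V(\fa)\ge2$ and that $\fa$ is not an abelian nilradical. Let $\fu$ be as in Proposition \ref{rigid}. If $\fa\not\subseteq\fu$, remove from $\fa$ a root which is minimal among its roots not in $\fu$. Otherwise, add to $\fa$ a root which is maximal among the roots of $\fu$ not in $\fa$. In both cases we obtain an abelian ideal $\fa'$ with $d(\fa,\fa')=1$ and $\fa\cap\fu\subseteq\fa'\subseteq\fa+\fu$. For general $b$, we then have
\[
\fl_V(b)\cap\tilde\fc_\fa\subseteq\tilde\fc_\fa\cap\tilde\fc_\fu\subseteq\tilde\fc_{\fa'} .
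\]
So $c_V(\fa')\ge c_V(\fa)$, and by (R3) we get $c_V(\fa')=c_V(\fa)+1$.

We repeat this step as long as the ideal is not an abelian nilradical. Since $c_V$ is bounded, we reach an abelian nilradical $\fu'$ after some number $k\ge0$ of steps, and $k\ge d(\fa,\fu')$. Hence
\[
c_V(\fa)=c_V(\fu')-k\le\dim(V\cap V_{\fu'})-d(\fa,\fu').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (R1), the closed orbits in $Y_0$ are the $\cO_\fa$ contained in it, and distinct ideals give distinct orbits. By Proposition \ref{crit} and Lemma \ref{spin}, $\cO_\fa\subseteq Y_0$ if and only if $c_V(\fa)=0$ for some $V$ with $Z_V\subseteq Y$. By Theorem \ref{formula}, the equation $c_V(\fa)=0$ is equivalent to the two stated conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cor}]
A general member of either family meets each $V_\fu$ in dimension at most one. Given $\fa$, exactly one of the two families has $\varepsilon=0$. For a general member of that family, all terms in Theorem \ref{formula} are even and at most one. So $c_V(\fa)=0$, which proves the first statement.

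The second statement is the case of Theorem \ref{main} in which the only possible $V$ is $\fh_\Delta$. For semisimple $\fg$, both $\overline G$ and $\tilde\fc_\fa$ are products over the simple factors. So the condition of Proposition \ref{crit}(2) holds if and only if it holds for each factor.
\end{proof}

The nonzero abelian nilradicals correspond to the simple roots with coefficient one in the highest root. In Bourbaki's numbering, the values of $\iota$ are as follows.
\[
\begin{array}{c|c|c}
\text{type}&\text{simple root}&\iota(\fu)\\ \hline
A_r&\alpha_p&\gcd(p,r+1)-1\\
B_r&\alpha_1&r-1\\
C_r&\alpha_r&\lfloor r/2\rfloor\\
D_r&\alpha_1&r-2\\
D_r&\alpha_{r-1},\ \alpha_r&r/2\ \ (r\text{ even}),\quad (r-3)/2\ \ (r\text{ odd})\\
E_6&\alpha_1,\ \alpha_6&2\\
E_7&\alpha_7&4
\end{array}
\]
For example, the abelian ideal of $\mathfrak{sl}_n$ given by a $p\times(n-p)$ block occurs in $\overline G_0$ if and only if $p$ is prime to $n$. For $\mathfrak{sl}_5$, exactly seven of the sixteen closed orbits lie in $\overline G_0$. They come from the five ideals of dimension four and the two of dimension six.

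Finally, recall from \cite{EL2} that $\overline\fg^*$ is the closure in $\cL$ of the $D$-orbit of $\fg\times0$. This orbit consists of the subalgebras $\{(y,[x,y]):y\in\fg\}$ with $x\in\fg$.

\begin{prop}
The orbit $\cO_\fa$ lies in $\overline\fg^*$ if and only if the form $(x,[\,\cdot\,,\cdot\,])$ is nondegenerate on $\fa^\perp$ for some $x\in\fg$. In that case $\fa$ satisfies the condition of Theorem \ref{cor}(2).
\end{prop}

\begin{proof}
The set $\overline\fg^*$ is closed, $D$-stable and conic. The intersection of $\{(y,[x,y]):y\in\fg\}$ with $\fc_\fa$ is isomorphic to the kernel of $(x,[\,\cdot\,,\cdot\,])$ on $(\fa^-)^\perp$. The first statement follows from Proposition \ref{crit}(1) and the Chevalley involution, which exchanges $\fa$ and $\fa^-$. Since $\varphi_\epsilon(\fg_\Delta)=\fg\times0$ for all $\epsilon$, we have $\overline\fg^*\subseteq\overline G_0$. This gives the second statement.
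\end{proof}

{\bf Remark.} Whether every closed orbit of $\overline G_0$ lies in $\overline\fg^*$ is left open. In the analogue of Section 4 for $\overline\fg^*$, the marked points $0$ and $1$ collide, and the proofs of Lemmas \ref{spin} and \ref{laumon} no longer apply.

\end{document}
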